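\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathcal}
\newcommand{\w}{\widetilde}
\newcommand{\fr}{\mathfrak}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Que}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{dfn}[teo]{Definition}

\title{Mathematics Underlying the $a$-Theorem for F-Theory\\ in Six Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\label{intro}
A basic expectation in quantum field theory is that the renormalization group cannot be run backwards. For even dimensions, Cardy \cite{cardy} made this precise by conjecturing that the central charge $a$, the coefficient of the Euler density in the Weyl anomaly, is smaller at the end of a flow than at its start. This statement, the $a$-theorem, is known in two \cite{zam} and four \cite{ks} dimensions. The four-dimensional argument does not decide the question in six dimensions \cite{elvang}.

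F-theory turns the six-dimensional question into one about singularities. In eight dimensions its vacua are elliptic $K3$ surfaces with section, whose relation with the heterotic string was worked out by Clingher and Morgan \cite{cm}. The Weierstrass models there have only rational double points. In six dimensions the vacua are Calabi--Yau threefolds
$$ y^2=x^3+fx+g $$
fibered over a surface $B$, and worse singularities occur at finite distance. They lie over points where $B$ is singular or where $f$ and $g$ have multiplicities at least $4$ and $6$. The first examples were the duals of point-like heterotic instantons \cite{mv}. Each such point $p$ carries a superconformal field theory \cite{hmv} \cite{atomic}. Apart from some variants with frozen singularities \cite{frozen}, this construction accounts for the known interacting examples.

Blowing up $B$ over $p$ produces a tree of rational curves $E_j$, the tensor branch. Each curve carries a Lie algebra $\fr{g}_j$, read off from its Kodaira fiber. Write $\Omega_{jk}=-E_j\cdot E_k$, and let $h_j$ be the dual Coxeter number of $\fr{g}_j$, with $h_j=1$ if $\fr{g}_j=0$. Consider the rational number:
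\begin{equation}
\label{defA}
A(p)\ =\ 24\sum_{j,k}(\Omega^{-1})_{jk}\,u_ju_k\ -\ \sum_j\Big(\dim\fr{g}_j+\frac12\Big),
\qquad u_j=h_j+\frac{2-\Omega_{jj}}{4}.
\end{equation}
By the work of Ohmori, Shimizu, Tachikawa and Yonekura \cite{osty}, of Intriligator \cite{intr}, and of C\'ordova, Dumitrescu and Intriligator \cite{cdi1}, the central charge $a$ equals $\frac87A(p)$ plus a term which is conserved along flows.

Supersymmetric flows are of two kinds \cite{geom}. Tensor branch flows give volume to some of the curves $E_j$, and for them the $a$-theorem was proved in \cite{cdi1}. Higgs branch flows deform the complex structure. These are harder to control. The point $p$ may split, curves may merge or disappear, and the base itself may be smoothed. Moreover, the Lie algebras enter $(\ref{defA})$ with both signs.

Heckman and Rudelius \cite{hr} tested Higgs branch flows by computer, on theories with one curve and on classical theories with at most $25$ curves. Their data supported the $a$-theorem. The data also suggested that, with $\alpha$ and $\beta$ the first two coefficients of the anomaly polynomial, $\alpha+\xi\beta$ decreases for every $\xi<26/11$. Proofs of the $a$-theorem were given for particular families of flows: for $(2,0)$ theories by C\'ordova, Dumitrescu and Yin \cite{cdy}, for nilpotent Higgsings of conformal matter by Mekareeya, Rudelius and Tomasiello \cite{mrt}, and for heterotic instantons on singularities of type $A$ by Fazzi, Giri and Levy \cite{fgl}. Further cases are examined in \cite{bz2}. Each of these arguments starts from an explicit description of the family in question. We know of no earlier proof for general flows, and the $a$-theorem is taken as an assumption in the enumeration of Higgsings in \cite{bz1}.

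Our purpose here is to prove the inequality for all these singularities and all their deformations. We do not use the classification of tensor branches.

\begin{teo}
\label{main1}
Suppose that a Weierstrass germ $(B,p,f,g)$ at finite distance splits, under a deformation, into germs at points $p_1,\dots,p_k$, where $k\geq 0$. Then either the tensor branch, with its Lie algebras, is unchanged, or
$$ A(p)\ \geq\ A(p_1)+\cdots+A(p_k)+\frac{23}{2}. $$
\end{teo}

The argument is organized in three steps. Section \ref{review} recalls the tensor branch and records two inequalities satisfied by its curves. In section \ref{defs} we use the minimal model program to extend the tensor branch of the nearby fibers across the special fiber. Each nearby curve then has a limit, which is an effective divisor on the special tensor branch. The key fact, Proposition \ref{spec}, bounds the dual Coxeter number of a nearby curve in terms of any one component of its limit. In section \ref{compare}, a variational estimate reduces Theorem \ref{main1} to one inequality for each curve. With the dictionary recalled in the Appendix, and with $\Delta$ denoting the initial value minus the final value, we then obtain:

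\begin{teo}[The $a$-Theorem for Higgs Branch Flows in F-Theory]
\label{main2}
Consider a deformation of a Weierstrass germ at finite distance which changes the tensor branch.
\begin{enumerate}
\item One has $\Delta a\geq 96/7$. Equality holds for the flow of the $A_1$ $(2,0)$ theory to free fields.
\item If the deformation of $B$ is $\Que$-Gorenstein, then $\Delta\alpha+\xi\,\Delta\beta>0$ for $-2\leq\xi<26/11$. In particular, the other three Weyl anomalies $c_1,c_2,c_3$ also decrease strictly.
\end{enumerate}
\end{teo}

\noindent Thus the threshold $26/11$ found in \cite{hr} is correct. Some lower bound on $\xi$ is necessary, since we shall see that the inequality fails for $\xi\leq-18$. The interval $-18<\xi<-2$ is left undecided.

Theorem \ref{main1} is a statement of algebraic geometry. So is Theorem \ref{main2}, once the formulas of the Appendix are taken as definitions. Its physical reading concerns the flows which are represented by deformations of a Weierstrass model, as in \cite{geom} and \cite{hr}. We make no claim about other flows or about frozen singularities.

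\section{Review of the Tensor Branch Construction}
\label{review}
All varieties are complex and quasi-projective. We follow \cite{km} for singularities of pairs, and we use two general results.
\begin{itemize}
\item[(I)] (Inversion of adjunction, \cite[5.50 and 5.51]{km}.) Let $V_0$ be a normal Cartier divisor on a normal variety $V$. Let $D\geq0$ be a $\Que$-divisor not containing $V_0$, with $K_V+D$ being $\Que$-Cartier. If $(V_0,D|_{V_0})$ is klt, then $(V,V_0+D)$ is plt near $V_0$. The integral part of the boundary of a plt pair is normal.
\item[(II)] (Extraction, \cite[Corollary 1.4.3]{bchm}.) Given a klt pair $(V,D)$ and a set of exceptional divisors of discrepancy $\leq0$, there is a projective birational morphism $V'\to V$, with $V'$ being $\Que$-factorial, whose exceptional divisors are exactly the given ones.
\end{itemize}

\subsection{Weierstrass Data}
Weierstrass data on a normal variety $V$ are sections $f$ of $\omega^{-4}$ and $g$ of $\omega^{-6}$ over the smooth locus, with $4f^3+27g^2\not\equiv0$. They are rational sections of the same powers of the canonical bundle on every birational model of $V$. For a prime divisor $E$ on such a model, set:
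$$ v(E)=\min\Big(\frac{\ord_Ef}{4},\ \frac{\ord_Eg}{6}\Big). $$

\begin{dfn}
The data are at {\bf finite distance} if $v(E)<1$, equivalently $v(E)\leq5/6$, for all $E$. A {\bf tensor divisor} is a divisor $E$, exceptional over $V$, with $v(E)\geq0$.
\end{dfn}

\begin{lem}
\label{klt}
Let $(V,f,g)$ be at finite distance, and put $D_\lambda=\frac1{12}\,{\rm div}(f^3+\lambda g^2)$. For general $\lambda\in\Cee$, the pair $(V,D_\lambda)$ is klt and its exceptional divisors of discrepancy $\leq0$ are exactly the tensor divisors. There are finitely many of them.
\end{lem}
\begin{proof}
We have $12(K_V+D_\lambda)\sim0$, and the discrepancy of $E$ is $-\frac1{12}\ord_E(f^3+\lambda g^2)\leq-v(E)$. Choose a log resolution $V'$ on which the linear system spanned by $f^3$ and $g^2$ has free moving part, and on which $F=\sum v(E)E$ has simple normal crossings. The coefficients of $F$ are less than $1$. After further blow-ups, the components with positive coefficient are therefore disjoint \cite[2.36]{km}.

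For general $\lambda$, the crepant pull-back of $D_\lambda$ is $F+\frac1{12}M$. Here $M$ is smooth or empty, is transverse to $F$, and has no exceptional component. The positive part of this divisor has multiplicity at most $\frac56+\frac1{12}<1$ at each point. Hence the pair is klt, and every divisor exceptional over $V'$ has positive discrepancy and negative $v$. For the finitely many exceptional divisors of $V'\to V$, the discrepancy equals $-v$.
\end{proof}

\subsection{Kodaira Fibers and Gauge Algebras}
If $0\leq v(E)<1$, the Weierstrass equation is minimal over the local ring of $E$. Consider the special fiber of its minimal regular model. Let $r(E)+1$ be the number of irreducible components of this fiber over the function field $\Cee(E)$, and let $h(E)$ be the sum of their multiplicities. Tate's algorithm attaches to $E$ a Lie algebra $\fr{g}(E)$, of rank $r(E)$ and dual Coxeter number $h(E)$ \cite{bikmsv}. We write $d(E)$ for its dimension. The possibilities are as follows, with $\fr{sp}(0)=\fr{su}(1)=0$ and $\fr{sp}(1)=\fr{su}(2)$.
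$$
\begin{array}{c|l|l|c|c|c}
v & \text{fiber} & \fr{g} & h & r & d\\ \hline
0 & {\rm I}_0,{\rm I}_1,{\rm I}_2,\ \text{non-split }{\rm I}_N & \fr{sp}(k),\ k=\lfloor N/2\rfloor & k+1 & h-1 & 2h^2-3h+1\\
0 & \text{split }{\rm I}_N,\ N\geq3 & \fr{su}(N) & N & h-1 & h^2-1\\
1/6 & {\rm II} & \fr{su}(1) & 1 & h-1 & h^2-1\\
1/4 & {\rm III} & \fr{su}(2) & 2 & h-1 & h^2-1\\
1/3 & {\rm IV} & \fr{su}(2),\ \fr{su}(3) & 2,\ 3 & h-1 & h^2-1\\
1/2 & {\rm I}_0^* & \fr{g}_2 & 4 & 2 & 14\\
1/2 & {\rm I}_k^*,\ k\geq0 & \fr{so}(N),\ N\geq7 & N-2 & \lfloor N/2\rfloor & (h+1)(h+2)/2\\
2/3 & {\rm IV}^* & \fr{f}_4,\ \fr{e}_6 & 9,\ 12 & 4,\ 6 & 52,\ 78\\
3/4 & {\rm III}^* & \fr{e}_7 & 18 & 7 & 133\\
5/6 & {\rm II}^* & \fr{e}_8 & 30 & 8 & 248
\end{array}
$$
The node of a fiber of type ${\rm I}_N$ lies at $x=-3g/2f$. Such a fiber is split exactly when $(g/f)|_E$, written in a local frame of $\omega$, is a square in $\Cee(E)$. Inspection of the table gives:
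\begin{equation}
\label{tab}
d\leq2h^2-3h+1,\qquad d\leq2(1-v)(h^2-1),\qquad d\leq h^2-1\ \text{ unless }\fr{g}=\fr{sp}(k),\ k\geq2.
\end{equation}

\subsection{Arithmetic of the Tensor Branch}
\label{arith}
A {\bf Weierstrass germ} $(B,p,f,g)$ is a pointed normal surface with Weierstrass data. We always assume that it is at finite distance, and we shrink $B$ so that all tensor divisors lie over $p$. By Lemma \ref{klt}, $B$ has quotient singularities.

Start with the minimal resolution of $B$, and repeatedly blow up the points where $f$ and $g$ have multiplicities at least $4$ and $6$. Every curve obtained is a tensor divisor, so the process ends with a smooth surface $\hat{B}$. All tensor divisors appear on $\hat{B}$. Indeed, if one were centered at a point, then $D_\lambda$ would have multiplicity at least $1$ there for general $\lambda$ \cite[4.5]{km}, and the process would continue.

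The exceptional curves $E_j$ of $\hat{B}\to B$ form a tree of smooth rational curves. This tree, with its self-intersections and its algebras $\fr{g}_j$, is the {\bf tensor branch}. We write $v_j,h_j,d_j$ for the invariants of $E_j$, and $n_j=-E_j^2$.

\begin{lem}
\label{curve}
Let $E$ be a curve of the tensor branch, and put $\bar{n}=\max(n,2)$. Then $1-v\leq2/\bar{n}$ and $h\geq2(n-2)$. Consequently:
$$ d\leq\frac{4(h^2-1)}{\bar{n}},\qquad 2h^2\geq\bar{n},\qquad 2h+1\geq\frac{3\bar{n}}2,\qquad h^2\geq n\ \text{ unless }(n,h)=(2,1). $$
\end{lem}
\begin{proof}
Suppose that $\ord_Ef=4v$. The leading term of $f$ along $E$ is a non-zero section of a line bundle of degree $-4(n-2)+4vn$, so $v\geq1-2/n$. The same follows if $\ord_Eg=6v$. Since $v\geq0$, this gives the first inequality, and it also gives $n\leq12$. For $n=3$, $n=4$, $5\leq n\leq6$, $7\leq n\leq8$ and $9\leq n\leq12$, the table now yields $h\geq2,4,9,18$ and $30$ respectively. Thus $h\geq2(n-2)$. The remaining statements follow from these two and $(\ref{tab})$.
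\end{proof}

On the real span of the $E_j$, the pairing $(x,y)=-x\cdot y$ is positive definite. Define vectors $\rho,\kappa$ and integers $n_T,n_V$ by:
$$ (\rho,E_j)=h_j,\qquad(\kappa,E_j)=2-n_j,\qquad n_T=\sum_j1,\qquad n_V=\sum_jd_j. $$
By adjunction, $\kappa$ is the relative canonical divisor of $\hat{B}\to B$. For real $s$, put:
\begin{equation}
\label{As}
A_s=24\,|\rho+s\kappa|^2-\theta\,n_T-\sigma\,n_V,\qquad\sigma=2-4s,\qquad\theta=24s^2-\sigma.
\end{equation}
We shall need three values of $s$:
\begin{equation}
\label{values}
(s,\theta,\sigma)\ =\ \Big(\frac14,\frac12,1\Big),\qquad\Big(\frac12,6,0\Big),\qquad\Big(-\frac{13}{22},\frac{486}{121},\frac{48}{11}\Big).
\end{equation}
The invariant $(\ref{defA})$ is $A_{1/4}$.

\section{Deformations of Weierstrass Germs}
\label{defs}
\subsection{Definition and Examples}
\label{examples}
\begin{dfn}
A {\bf deformation} of $(B,p,f,g)$ is a flat family $\m{B}\to T$ of normal surfaces over a smooth pointed curve $(T,0)$, with fiber $B$ over $0$, together with extensions of $f$ and $g$ to sections of $\omega_{\m{B}/T}^{-4}$ and $\omega_{\m{B}/T}^{-6}$ over the smooth locus of the family. It is {\bf $\Que$-Gorenstein} if $K_{\m{B}}$ is $\Que$-Cartier.
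\end{dfn}

\noindent The last condition is automatic if $B$ is smooth, has a rational double point, or is not deformed. We use a local coordinate $t$ on $T$ to identify $\omega_{\m{B}/T}$ with $\omega_{\m{B}}$.

Let $\m{D}_\lambda$ be the divisor $\frac1{12}\,{\rm div}(f^3+\lambda g^2)$ on $\m{B}$. By Lemma \ref{klt} and (I), after shrinking $\m{B}$ the pair $(\m{B},B+\m{D}_\lambda)$ is plt for general $\lambda$. Hence $(\m{B},f,g)$ is at finite distance. Since $B$ is Cartier, an exceptional divisor with center in $B$ has positive discrepancy for $(\m{B},\m{D}_\lambda)$, and so is not a tensor divisor.

The geometric generic fiber has finitely many tensor divisors. These divisors, and the components of the Kodaira fibers over them, are defined over a finite extension of $\Cee(T)$. After a finite base change, and after shrinking $\m{B}$ around $p$, we may therefore assume the following:
\begin{itemize}
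\item The centers of the tensor divisors $\m{S}_1,\dots,\m{S}_\ell$ of $\m{B}$ are sections of $\m{B}\to T$ through $p$.
\item For $t\neq0$, the fibers $E_i'$ of the $\m{S}_i$ are irreducible and are the tensor divisors of $B_t$. Moreover $v(E_i')=v(\m{S}_i)$ and $\fr{g}(E_i')=\fr{g}(\m{S}_i)$.
\end{itemize}
The centers $p_1,\dots,p_k\in B_t$ of the $E_i'$ are the points into which $p$ {\bf splits}. Primed symbols, such as $h_i'$, $\Omega'$, $\kappa'$ and $A_s'$, will refer to the disjoint union of their tensor branches. In particular $A'_{1/4}=A(p_1)+\cdots+A(p_k)$.

Here are three examples.
\begin{itemize}
\item[(a)] Let $\m{B}=\{z_1z_2=z_3^2+t\}$, with relative two-form $\eta=dz_1\wedge dz_3/z_1$, and let $f=\eta^{-4}$, $g=\eta^{-6}$. The tensor branch is a $(-2)$-curve with $\fr{g}=0$, and it disappears for $t\neq0$. This is the $A_1$ $(2,0)$ theory. It has $A=23/2$, so the constant in Theorem \ref{main1} is optimal.
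\item[(b)] Let $B=\Cee^2$, $f=0$ and $g=z^5(z+w^q)$. This germ describes $q$ coincident point-like $E_8$ instantons. The tensor branch is a chain of $q$ curves with $n=1,2,\dots,2$ and trivial algebras, and $A=8q^3+18q^2+11q$. Deforming $w^q$ separates the instantons. Replacing $g$ by $g+t$ removes all the curves.
\item[(c)] Divide example (a) by $z\mapsto-z$. The sections $f$ and $g$ descend. The tensor branch is a $(-4)$-curve with $\fr{g}=\fr{so}(8)$, and it disappears for $t\neq0$. The corresponding flow is discussed in \cite{most}. This deformation does not lift to a deformation of $\hat{B}$.
\end{itemize}

\subsection{The Limit of the Tensor Branch}
\label{limit}
Example (c) shows that the tensor branches need not fit into a smooth family. We follow the method used by Koll\'ar and Shepherd-Barron \cite{ksb} for quotient singularities, and allow the special fiber to be singular.

By Lemma \ref{klt} and (II), there is a $\Que$-factorial model $\w{\m{B}}\to\m{B}$ whose exceptional divisors are $\m{S}_1,\dots,\m{S}_\ell$. Its general fiber is a normal surface with exceptional curves $E_i'$, so it is the smooth surface $\hat{B}_t$. No $\m{S}_i$ lies over $0$. The special fiber $\w{B}$ is therefore irreducible, and it is the integral part of the boundary of a plt pair. Hence $\w{B}$ is normal and has quotient singularities.

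The sections $f$ and $g$ have no poles on $\w{\m{B}}$, and the family is smooth at the generic point of every curve of $\w{B}$. Thus $f$ and $g$ have no poles on $\w{B}$. Every exceptional curve of $\w{B}\to B$ is then a tensor divisor, and by Zariski's main theorem there is a birational morphism:
$$ \varphi\colon\hat{B}\to\w{B}. $$
Let $\Sigma_i$ be the divisor $\m{S}_i|_{\w{B}}$, and write:
$$ S_i\ =\ \varphi^*\Sigma_i\ =\ \sum_jm_{ij}E_j. $$
Let $J_i$ be the set of indices $j$ such that $E_j$ is the proper transform of a component of $\Sigma_i$. It is non-empty, because $\m{S}_i$ is proper over $T$. We call $E_j$ {\bf new} if $j$ belongs to none of the $J_i$.

\begin{prop}
\label{lattice}
The numbers $m_{ij}$ are non-negative, and they are positive integers for $j\in J_i$. Moreover:
$$ (S_i,S_k)=\Omega'_{ik},\qquad(\kappa,S_i)=2-n_i',\qquad(S_i,E_j)\leq0\ \text{ for }j\notin J_i. $$
\end{prop}
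\begin{proof}
The divisor $\Sigma_i$ is effective and integral, and it is the special fiber of $\m{S}_i\to T$. The $\Que$-Cartier divisors $\m{S}_k$ and $K_{\w{\m{B}}}$ have constant degree on the fibers of this map. Together with the projection formula, this gives the two equalities. If $j\notin J_i$, then $\varphi(E_j)$ is either a point or a curve which is not a component of $\Sigma_i$. In both cases $S_i\cdot E_j\geq0$.
\end{proof}

Let $\nu+1$ be the Euler characteristic of the Milnor fiber of $\m{B}\to T$ at $p$. Let $\w{\ell}$ be the number of exceptional curves of $\w{B}\to B$. For $x\in\w{B}$ over $p$, let $\mu_x$ be the Milnor number at $x$ of the smoothing $\w{\m{B}}\to T$.

\begin{prop}
\label{noether}
One has $\nu=\w{\ell}-\ell+\sum_x\mu_x\geq0$. If the deformation is $\Que$-Gorenstein, then
$$ |\kappa|^2-n_T\ =\ |\kappa'|^2-(\ell+\nu). $$
\end{prop}
\begin{proof}
The preimage in $\hat{B}_t$ of the Milnor fiber has Euler characteristic $\nu+1+\ell$. The fiber of $\w{B}\to B$ over $p$ has Euler characteristic $1+\w{\ell}$. Since nearby cycles commute with proper direct image, the first number exceeds the second by $\sum\mu_x$. The $\Sigma_i$ are linearly independent by Proposition \ref{lattice}, so $\w{\ell}\geq\ell$.

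If $K_{\m{B}}$ is $\Que$-Cartier, then $K_{\w{\m{B}}/\m{B}}=\sum k_i\m{S}_i$ for some rational numbers $k_i$. Restricting to the fibers, we find:
$$ \kappa'=\sum_ik_iE_i',\qquad\kappa=\sum_ik_iS_i+\sum_x\kappa_x, $$
where $\kappa_x$ is the part of $K_{\hat{B}/\w{B}}$ lying over $x$. The $\kappa_x$ are orthogonal to one another and to the $S_i$, so $|\kappa|^2=|\kappa'|^2+\sum|\kappa_x|^2$. Noether's formula for a $\Que$-Gorenstein smoothing of a quotient singularity \cite[Proposition 2.6]{hp} says that $|\kappa_x|^2+\mu_x$ is the number of curves over $x$. Hence $\sum|\kappa_x|^2=n_T-\w{\ell}-\sum\mu_x=n_T-\ell-\nu$.
\end{proof}

\subsection{Specialization of Gauge Algebras}
We now compare the algebra of $\m{S}_i$ with the algebras of the components of its limit. The point is that $h$ counts divisors with multiplicity, and that these divisors can be followed to the special fiber.

\begin{prop}
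\label{spec}
Let $j\in J_i$ and $m=m_{ij}$.
\begin{enumerate}
\item $v_j\geq m\,v_i'$.
\item If $m=1$ and $\fr{g}_i'=\fr{su}(N)$ with $N\geq3$, then $\fr{g}_j$ is not $\fr{sp}(k)$ with $k\geq2$.
\item $m\,h_j\geq h_i'$.
\item If $m\,h_j=h_i'$, then $m=1$ and $\fr{g}_j\simeq\fr{g}_i'$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\m{S}=\m{S}_i$ and $E=\varphi(E_j)$. We work on an open set $\m{U}\subset\w{\m{B}}$ which meets $E$ and is smooth over $T$. We choose it so that, on $U=\m{U}\cap\w{B}$, the curve $E$ is smooth, $\m{S}|_U=mE$, and each of $f$, $g$ and $4f^3+27g^2$ is either identically zero or has no zeros off $E$. Statement 1 follows by restricting $f$ and $g$ to $U$.

Suppose that statement 2 fails. Then $v_j=0$, so $v_i'=0$ and the fiber over $\m{S}$ is split of type ${\rm I}_N$. The local ring of $\m{S}$ at the generic point of $E$ is a discrete valuation ring, because its quotient by $t$ has length $m=1$. The function $g/f$ is a unit of this ring and a square in its fraction field. Its residue is then a square in $\Cee(E)$. So the fiber over $E$ is split, which is a contradiction.

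To prove statement 3, let $\m{X}\to\m{U}$ be the Weierstrass model, and let $X$ be its part over $U$. The preimage in $X$ of a curve transverse to $E$ has at most a rational double point. Hence $X$ has canonical singularities. By (I), after shrinking $\m{U}$ the pair $(\m{X},X)$ is plt. Let $D_0,\dots,D_r$ be the components of the Kodaira fiber over $\Cee(\m{S})$, with multiplicities $e_0,\dots,e_r$, where $D_0$ meets the zero section and $e_0=1$. The divisors $D_1,\dots,D_r$ have discrepancy zero over $\m{X}$. By (II), there is a $\Que$-factorial crepant model $\m{Y}\to\m{X}$ which extracts exactly these divisors. If $\pi\colon\m{Y}\to\m{U}$ is the projection, then $\pi^*\m{S}=\sum e_bD_b$.

As in section \ref{limit}, the special fiber $Y$ of $\m{Y}\to T$ is irreducible and normal. By adjunction, $Y\to X$ is crepant. The prime divisors of $Y$ which dominate $E$ are therefore among the components of the Kodaira fiber over $\Cee(E)$. On $Y$ we have:
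\begin{equation}
\label{restrict}
m\,\pi^*E\ =\ \sum_be_b\,D_b|_Y.
\end{equation}
Since $Y$ is normal and Cartier, $\m{Y}$ is smooth at the generic point of each divisor of $Y$. Hence $D_b|_Y$ is effective and integral. Since $D_b\to\m{S}$ is proper and surjective, $D_b|_Y$ has a component which dominates $E$. Now add up, on both sides of $(\ref{restrict})$, the coefficients of the divisors dominating $E$. The left side gives at most $mh_j$. The right side gives at least $\sum e_b=h_i'$.

Finally, suppose that $mh_j=h_i'$. Then, over the generic point of $E$, each $D_b|_Y$ is a single reduced component $C_b$, and every component of the Kodaira fiber over $E$ arises in this way. We claim that the $C_b$ are distinct. If $C_b=C_c$ with $b\neq c$, then the $\Que$-Cartier divisor $D_b-D_c$ has degree zero on every curve of $\pi^{-1}(q)$, for general $q\in E$. A curve in the fiber over the generic point of $\m{S}$ specializes to a cycle in $\pi^{-1}(q)$. So $D_b-D_c$ is numerically trivial on the Kodaira fiber over $\m{S}$. By Zariski's lemma it is a multiple of the whole fiber, which is absurd.

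It follows from $(\ref{restrict})$ that $m$ divides $e_0=1$. Thus $\fr{g}_j$ and $\fr{g}_i'$ have the same $h$ and the same $r$. By the table they are isomorphic, unless one is $\fr{su}(k+1)$ and the other is $\fr{sp}(k)$ with $k\geq2$. Statement 2 excludes $\fr{g}_j=\fr{sp}(k)$. In the remaining case, the transverse surface singularity of $X$ over $E$ is of type $A_k$, and it deforms to the transverse singularity over $\m{S}$, which is of type $A_{2k-1}$ or $A_{2k}$. This contradicts the semicontinuity of the Milnor number.
\end{proof}

Let us put:
$$ H_i=\sum_{j\in J_i}m_{ij}h_j,\qquad Q_i=H_i^2-h_i'^{\,2}. $$
By Proposition \ref{spec}, $H_i\geq|J_i|\,h_i'$, and so $Q_i\geq0$. If $Q_i=0$, then $\Sigma_i$ is a reduced irreducible curve with algebra $\fr{g}_i'$. In general, $Q_i$ controls the growth of the dimension.

\begin{lem}
\label{dim}
For each $i$, one has:
$$ \sum_{j\in J_i}d_j-d_i'\ \leq\ \frac{4Q_i}{\bar{n}_i'},\qquad|J_i|-1\ \leq\ \frac{2Q_i}{3\bar{n}_i'}. $$
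\end{lem}
\begin{proof}
We drop the index $i$, and we may assume $Q>0$. The second inequality follows from $Q\geq(|J|^2-1)h'^2\geq3(|J|-1)h'^2$ and Lemma \ref{curve}. For the first, put $C=\sum_Jd_j-d'$. By Lemma \ref{curve}, it suffices to show that $C\leq2(1-v')Q$.

If $|J|\geq2$, the cross terms in $H^2$ add up to at least $2h'^2$, so $Q\geq\sum_Jh_j^2$. Since $v_j\geq v'$, the claim follows from $(\ref{tab})$.

Let $J=\{j\}$ and $m\geq2$. Then $v'\leq v_j/m<1/2$, and the table gives $d'\geq h'^2-1$. Also $d_j\leq2h_j^2-2\leq H^2-1$. Thus $C\leq Q\leq2(1-v')Q$.

Let $J=\{j\}$ and $m=1$, so that $H=h_j>h'$ and $v_j\geq v'$. There are four cases.
\begin{itemize}
\item If $v'=0$ and $\fr{g}'=\fr{sp}(k)$, $k\geq0$, then the first inequality of $(\ref{tab})$ is an equality for $\fr{g}'$. Hence $C\leq2Q$.
\item In the other cases with $v'<1/2$, we have $d'=h'^2-1$. By statements 1 and 2 of Proposition \ref{spec}, $\fr{g}_j$ is not $\fr{sp}(k)$ with $k\geq2$. Hence $d_j\leq H^2-1$ and $C\leq Q$.
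\item If $v'=1/2$, the table gives $d_j\leq\frac12(H+1)(H+2)$ and $d'\geq\frac12(h'+1)(h'+2)-1$. Since $H+h'\geq9$, we get $C\leq\frac12(H-h')(H+h'+3)+1\leq Q$.
\item If $v'>1/2$, both algebras belong to the list $\fr{f}_4,\fr{e}_6,\fr{e}_7,\fr{e}_8$, and $v'\leq3/4$. Along this list, $d$ increases by $26,55,115$ while $h^2$ increases by $63,180,576$. Hence $C\leq Q/2$.
\end{itemize}
In each case $C\leq2(1-v')Q$.
\end{proof}

\section{Explicit Comparison of the Central Charges}
\label{compare}
Throughout this section, $(s,\theta,\sigma)$ is one of the three triples $(\ref{values})$. We put $u=\rho+s\kappa$ and:
$$ u_j=(u,E_j)=h_j+s(2-n_j),\qquad u_i'=h_i'+s(2-n_i'),\qquad w_i=H_i+s(2-n_i'). $$
By Lemma \ref{curve} these numbers are positive. Moreover $w_i\geq u_i'$.

\subsection{Reduction to Single Curves}
For each nearby curve $E_i'$ and each new curve $E_j$, define:
$$ P_i=\frac{24\,(w_i^2-u_i'^{\,2})}{n_i'}-\sigma\Big(\sum_{j\in J_i}d_j-d_i'\Big)-\theta\,(|J_i|-1),\qquad N_j=\frac{24\,u_j^2}{n_j}-\sigma d_j-\theta. $$

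\begin{prop}
\label{reduce}
One has $A_s-A_s'\geq\sum_iP_i+\sum_{j\ {\rm new}}N_j$.
\end{prop}
\begin{proof}
The matrix $\Omega'$ is positive definite and its off-diagonal entries are non-positive. Hence $\Omega'^{-1}$ has non-negative entries, and $(\Omega'^{-1})_{ii}\geq1/n_i'$. Consider the effective divisors:
$$ x=\sum_i(\Omega'^{-1}w)_i\,S_i,\qquad z=\sum_{j\ {\rm new}}\frac{u_j}{n_j}\,E_j, $$
and put $W=w^t\,\Omega'^{-1}w$ and $Z=\sum_{j\ {\rm new}}u_j^2/n_j$. By Proposition \ref{lattice},
$$ (u,S_i)=\sum_jm_{ij}h_j+s(2-n_i')\ \geq\ w_i. $$
Using the same proposition, and the fact that $(E_j,E_k)\leq0$ for $j\neq k$, we obtain:
$$ (u,x)\geq W,\qquad|x|^2=W,\qquad(u,z)=Z,\qquad|z|^2\leq Z,\qquad(x,z)\leq0. $$
Expanding $|u-x-z|^2\geq0$ now gives $|u|^2\geq W+Z$. Since $w_i\geq u_i'>0$,
$$ W-|\rho'+s\kappa'|^2\ =\ \sum_{i,k}(\Omega'^{-1})_{ik}\,(w_iw_k-u_i'u_k')\ \geq\ \sum_i\frac{w_i^2-u_i'^{\,2}}{n_i'}. $$
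Every $E_j$ is either new or has its index in at least one $J_i$. As $\theta,\sigma\geq0$, it follows that:
$$ \theta n_T+\sigma n_V\ \leq\ \sum_i\sum_{j\in J_i}(\theta+\sigma d_j)+\sum_{j\ {\rm new}}(\theta+\sigma d_j). $$
Substituting these estimates in $(\ref{As})$ proves the proposition.
\end{proof}

\subsection{The Main Inequality}
\begin{lem}
\label{old}
If $Q_i=0$, then $P_i=0$. Otherwise $P_i>0$, and $P_i\geq25$ for $s=1/4$.
\end{lem}
\begin{proof}
The first assertion follows from Proposition \ref{spec}. Assume $Q_i>0$ and drop the index $i$. We have:
$$ w^2-u'^2=(H-h')\big(H+h'+2s(2-n')\big). $$
If $s>0$, then $2(n'-2)\leq h'\leq(H+h')/2$, and so $(w^2-u'^2)/n'\geq(1-s/2)\,Q/\bar{n}'$. If $s=-13/22$, then $(w^2-u'^2)/n'\geq Q/\bar{n}'$. This is clear for $n'\geq2$. For $n'=1$ it holds because $13/11\leq(H+h')/2$.

Lemma \ref{dim} now gives $P\geq c\,Q/\bar{n}'$, where for the three triples $(\ref{values})$ the constant $c$ is, respectively:
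$$ 21-4-\frac13=\frac{50}3,\qquad18-0-4=14,\qquad24-\frac{192}{11}-\frac{324}{121}=\frac{468}{121}. $$
Finally $Q\geq2h'+1\geq3\bar{n}'/2$, by Lemma \ref{curve}.
\end{proof}

\begin{lem}
\label{new}
One has $N_j\geq0$ for $s=-13/22$, and $N_j>0$ for $s=1/2$. For $s=1/4$, one has $N_j=23/2$ if $(n_j,h_j)=(2,1)$, and $N_j>12$ otherwise.
\end{lem}
\begin{proof}
We drop the index $j$. If $(n,h)=(2,1)$, then $d=0$ and $N=12-\theta$. In all other cases $h^2\geq n$ and $d\leq4h^2/n$, by Lemma \ref{curve}.

For $s>0$ we have $h+s(2-n)\geq(1-s/2)h$. Therefore $N\geq24(1-s/2)^2-4\sigma-\theta$. This equals $111/8$ for $s=1/4$ and $15/2$ for $s=1/2$.

For $s=-13/22$ and $n\geq2$, we find in the same way that $N\geq24-4\sigma-\theta=306/121$. For $s=-13/22$ and $n=1$, we use $\theta=24\,(9/22)^2$ and $d\leq2(h^2-1)$ to get:
$$ N\ \geq\ 24(h-1)\Big(h-\frac2{11}\Big)-\frac{96}{11}(h^2-1)\ =\ \frac{24}{11}(h-1)(7h-6)\ \geq\ 0. $$
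\end{proof}

\noindent We can now prove a statement which contains Theorem \ref{main1}.

\begin{teo}
\label{ineq}
If a deformation changes the tensor branch, then:
$$ A_{-13/22}\geq A'_{-13/22},\qquad A_{1/2}>A'_{1/2},\qquad A_{1/4}-A'_{1/4}\geq\frac{23}2,\qquad A_{1/4}-A'_{1/4}+\frac\nu2\geq12. $$
\end{teo}
\begin{proof}
Suppose that all $Q_i$ vanish. Then each $\Sigma_i$ is a reduced irreducible curve with algebra $\fr{g}_i'$. These curves are distinct, since they are linearly independent. If in addition there are no new curves, then $\varphi$ is an isomorphism and the $S_i$ are exactly the curves $E_j$. By Proposition \ref{lattice}, the tensor branch is unchanged.

Under our hypothesis, therefore, either some $Q_i$ is positive or there is a new curve. The first three inequalities follow from Proposition \ref{reduce} and Lemmas \ref{old} and \ref{new}.

Since $\nu\geq0$, the last inequality needs proof only when $A_{1/4}-A'_{1/4}<12$. In that case all $Q_i$ vanish, and there is exactly one new curve, which has self-intersection $-2$. Either this curve survives on $\w{B}$, so that $\w{\ell}=\ell+1$, or it is contracted to an ordinary double point $x$, which has $\mu_x=1$. Proposition \ref{noether} gives $\nu=1$ in both cases.
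\end{proof}

\subsection{Anomaly Interpretation and Relation to the $a$-Theorem}
\begin{proof}[Proof of Theorem \ref{main2}]
By formula $(\ref{aform})$ of the Appendix,
$$ \Delta a\ =\ \frac87\Big(A_{1/4}-A'_{1/4}+\frac\nu2\Big). $$
This is at least $96/7$ by Theorem \ref{ineq}. Example (a) of section \ref{examples} gives equality.

Assume now that the deformation is $\Que$-Gorenstein. Proposition \ref{noether} says precisely that $\Delta\gamma=0$. Formula $(\ref{sform})$ then gives:
$$ 2\,(\Delta\alpha-4s\,\Delta\beta)\ =\ A_s-A_s'+\theta\nu. $$
By Theorem \ref{ineq}, the affine function $\xi\mapsto\Delta\alpha+\xi\,\Delta\beta$ is positive at $\xi=-2$ and non-negative at $\xi=26/11$. It is therefore positive for $-2\leq\xi<26/11$. By $(\ref{weyl})$, the numbers $\Delta c_1,\Delta c_2,\Delta c_3$ are four times its values at $\xi=-7/6,\,-5/6,\,-3/2$.
\end{proof}

The other two examples of section \ref{examples} show the limits of the second statement. Both are $\Que$-Gorenstein and have $\nu=0$. The removal of a single instanton in example (b) has $(\Delta\alpha,\Delta\beta)=(13,-11/2)$. As observed in \cite{hr}, this rules out $\xi\geq26/11$. Example (c) has $(\Delta\alpha,\Delta\beta)=(81,9/2)$, which rules out $\xi\leq-18$. In particular, the sign of $\Delta\beta$ seen in the flows examined in \cite{hr} does not persist once the base is allowed to deform.

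\section{Appendix: The Anomaly Polynomial}
We collect here the formulas from the physics literature which give Theorem \ref{main2} its meaning. The anomaly polynomial of a six-dimensional $(1,0)$ theory contains the terms:
$$ \frac1{24}\Big(\alpha\,c_2(R)^2+\beta\,c_2(R)\,p_1+\gamma\,p_1^2+\delta\,p_2\Big), $$
where $R$ is the $SU(2)$ bundle of the R-symmetry and $p_1,p_2$ are the Pontryagin classes of space-time. Let $n_H$ be the number of hypermultiplets on the tensor branch, and put $G=n_H-n_V+29n_T$. In the notation of section \ref{arith}, the result of \cite{osty} and \cite{intr} reads:
$$ \alpha=12|\rho|^2+n_T-n_V,\qquad\beta=-6(\rho,\kappa)+\frac{n_T-n_V}2, $$
$$ \gamma=\frac34\big(|\kappa|^2-n_T\big)+\frac{7G}{240},\qquad\delta=-\frac G{60}. $$
The same formulas apply to a product of such theories with free tensor multiplets and free hypermultiplets. The free fields are counted in $n_T$ and $n_H$, and they contribute nothing to $\rho$ or $\kappa$.

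The Weyl anomalies are normalized to equal $1$ for a free $(2,0)$ tensor multiplet. According to \cite{cdi1} and \cite{cdi2}, they are:
\begin{equation}
\label{weyl}
\begin{aligned}
a&=\tfrac{16}7(\alpha-\beta+\gamma)+\tfrac67\delta,&\qquad c_1&=4\alpha-\tfrac{14}3\beta+\tfrac{16}3\gamma+\tfrac83\delta,\\
c_2&=4\alpha-\tfrac{10}3\beta+\tfrac83\gamma+\tfrac{10}3\delta,&\qquad c_3&=4\alpha-6\beta+8\gamma+2\delta.
\end{aligned}
\end{equation}
Substitution gives the two identities:
\begin{equation}
\label{aform}
a=\frac87A_{1/4}+\frac{11}{210}\,G,
\end{equation}
\begin{equation}
\label{sform}
2(\alpha-4s\beta)=A_s-24s^2\big(|\kappa|^2-n_T\big).
\end{equation}

The flow associated with a deformation starts at the theory of $p$. It ends at the product of the theories of $p_1,\dots,p_k$ with $\nu$ free tensor multiplets and some free hypermultiplets. The final value of $n_T$ is thus $\ell+\nu$, and the final value of $A_s$ is $A_s'-\theta\nu$. The number of free hypermultiplets is fixed by matching the gravitational anomaly, that is, by the condition $\Delta G=0$ \cite{geom} \cite{hr}. All the differences in Theorem \ref{main2} are therefore determined by the two tensor branches and the integer $\nu$.

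\end{document}
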